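\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\Plov}{Plov}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title[A Bass--Guivarc'h formula for birational maps]{A Bass--Guivarc'h formula for linearizable birational maps and the GK-dimensions of birationally commutative algebras}
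\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A birational map is linearizable if an iterate is a tower of fibrewise projective linear maps. We compute the volume growth of the iterated graphs of such a map in every dimension, when it has no nonconstant invariant rational function. The volumes are comparable to $n^w$, where $w$ is the least possible sum of the dimensions of the varieties in a tower. The associated birationally commutative graded algebras have Gelfand--Kirillov dimension $w+1$, and in dimension $d$ the values that occur are exactly the integers from $d+1$ to $1+d(d+1)/2$. For an arbitrary linearizable map, in particular for every Jonqui\`eres transformation, the Gelfand--Kirillov dimension over the field of invariants is an integer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Volume growth of birational maps}
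Let $f$ be a birational self-map of a complex projective variety $X$ of dimension $d\ge1$. Write $K=\C(X)$ and $\sigma=f^*$. For an ample divisor $H$, the sum
\[
D_n=H+\sigma H+\dots+\sigma^{n-1}H
\]
is an ample divisor on the graph of $(\mathrm{id},f,\dots,f^{n-1})$ in $X^n$. The \emph{polynomial log-volume growth} of $f$, studied for automorphisms in \cite{CPR}, is
\[
\Plov(f)=\limsup_{n\to\infty}\frac{\log (D_n^d)}{\log n}.
\]
It has an algebraic counterpart. A locally finite graded subalgebra of the skew polynomial ring $K[t;\sigma]$ is \emph{big} if it contains $uWt^m$ for some $u\in K^*$, some $m\ge1$, and some finite-dimensional space $W\ni1$ generating the field $K$ \cite{RZ,Ro}. One would like to know the Gelfand--Kirillov dimension of these algebras.

If $f$ is an automorphism of zero entropy, then $D_n^d$ is a quasi-polynomial in $n$, and big subalgebras have GK-dimension $\Plov(f)+1$ \cite{AVdB,Ke,RZ}; see \cite{HJ} for recent bounds on this integer. For a birational map, the divisors $\sigma^iH$ live on no common model. On surfaces, Rogalski \cite{Ro} used the stable models of Diller and Favre \cite{DF} to show that the GK-dimension is $3$, $4$, $5$ or $\infty$. In higher dimension, Hu \cite{Hu} recently proved that $\Plov(f)\le(d^3+2d)/3$ if $f$ has zero entropy, that is, first dynamical degree $1$. This leaves the following problem.

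\begin{question}\label{q}
Let $f$ be a birational map of zero entropy in dimension $d\ge3$. Are $\Plov(f)$ and the GK-dimension of a big subalgebra integers? If so, what do they count?
\end{question}

As far as we know, this was open already for Jonqui\`eres transformations.

\subsection{Linearizable maps}
Let $E\subset K$ be a $\sigma$-stable subfield, algebraically closed in $K$. We call $K/E$ \emph{linear} if there is a finite-dimensional $E$-subspace $V\subset K$ such that $\sigma V=cV$ for some $c\in K^*$, and $K$ is algebraic over the field generated by $E$ and the ratios of elements of $V$. A \emph{tower} for $f$ is a chain of linear extensions
\[
K=K_0\supsetneq K_1\supsetneq\dots\supsetneq K_s=\C .
\]
Let $X_j$ be a projective model of $K_j$. The \emph{weight} of the tower is $\sum_j\dim X_j$. We say that $f$ is \emph{linearizable} if some iterate has a tower. We then let $w(f)$ be the least weight of a tower for an iterate of $f$.

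Every Jonqui\`eres transformation
\[
x_j\longmapsto\frac{a_jx_j+b_j}{c_jx_j+d_j},\qquad a_j,b_j,c_j,d_j\in\C(x_{j+1},\dots,x_d),
\]
is linearizable. So are the unipotent monomial maps, the maps defined by nested systems of linear difference equations, and the surface maps of GK-dimension $4$ in Rogalski's list.

\begin{theorem}\label{main}
Let $f$ be a linearizable birational map with no nonconstant invariant rational function. Choose a tower of weight $w(f)$ for an iterate of $f$, and ample divisors $H_j$ on $X_j$. Then there is $C>0$ such that for all $n\ge1$,
\[
C^{-1}\sum_{j<s}n^{j+1}H_j\ \preceq\ D_n\ \preceq\ C\sum_{j<s}n^{j+1}H_j ,
\]
where $\preceq$ is the pseudo-effective order on a common model. In particular $D_n^d\asymp n^{w(f)}$, so
\[
\Plov(f)=w(f)=\sum_{j<s}(j+1)(\dim X_j-\dim X_{j+1}).
\]
\end{theorem}

This is the shape of the Bass--Guivarc'h formula for the growth of a nilpotent group \cite{Ba,Gu}. The minimal tower plays the role of the lower central series.

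\subsection{Birationally commutative algebras}

\begin{theorem}\label{GK}
Let $f$ be as in Theorem~\ref{main}. Every big subalgebra of $K[t;\sigma]$ has GK-dimension $w(f)+1$. As $f$ ranges over such maps in dimension $d$, the values obtained are exactly
\[
d+1,\ d+2,\ \dots,\ 1+\frac{d(d+1)}2 .
\]
All of them are attained by Jonqui\`eres transformations.
\end{theorem}

Invariant functions are central in $K[t;\sigma]$. If they are taken as scalars, no hypothesis on them is needed.

\begin{corollary}\label{centre}
Let $f$ be any linearizable birational map, and let $W\ni1$ be a finite-dimensional space generating $K$. The $K^\sigma$-algebra generated by $Wt$ has integer GK-dimension over $K^\sigma$.
\end{corollary}

Thus we answer Question~\ref{q} for linearizable maps, over their field of invariants. We do not answer it for all maps of zero entropy. Nor do we prove integrality over $\C$ for linearizable maps with $K^\sigma\ne\C$.

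\subsection{Organization of the paper}
Section~\ref{sec2} attaches a matrix cocycle to each step of a tower and proves the upper bound in Theorem~\ref{main}. The lower bound meets two difficulties. First, zeros and poles of the cocycle may cancel on exceptional divisors, which could lower volumes without lowering degrees. Section~\ref{sec3} controls this by a uniform Skolem--Mahler--Lech theorem. Second, $D_n$ only records the action of the cocycle on one vector. Section~\ref{sec4} recovers the whole cocycle by a maximum principle and finishes the proof. Section~\ref{sec5} gives examples, and Section~\ref{sec6} passes from volumes to GK-dimensions.

\subsection*{Notation and conventions}
Let $K/\kappa$ be finitely generated of characteristic zero, with $\kappa$ algebraically closed in $K$. By default $\kappa=\C$. A \emph{divisor of $K/\kappa$} is an $\mathbb R$-Cartier divisor on a projective model, identified with its pullbacks. Its pushforward to a smooth model $F$ is denoted by $D_F$. Divisors of a subfield are pulled back without mention.

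We regard a divisor $D$ as a function on the real valuations $v$ of $K$ trivial on $\kappa$. Inequalities $D\le D'$, maxima and minima are pointwise. We write $D\preceq D'$ if $D'-D$ is pseudo-effective. For a nonzero finite family $W$ in $K$, such as a vector or a matrix, put
\[
[W](v)=\max_{a\in W}\bigl(-v(a)\bigr)=\log\|W\|_v .
\]
This is a base point free divisor, depending only on the $\kappa$-span of $W$.

If $L\preceq M$ are nef and big in dimension $d$, Siu's inequality \cite[Theorem 2.2.15]{La} gives
\begin{equation}\label{siu}
M\preceq d\,\frac{M\cdot L^{d-1}}{L^d}\,L\preceq d\,\frac{M^d}{L^d}\,L .
\end{equation}
The letter $C$ denotes positive constants that may change from line to line. They never depend on the running indices or on valuations.

\section{Linear extensions and their cocycles}\label{sec2}

\subsection{Models and cocycles}

\begin{lemma}\label{model}
Let $K/E$ be linear. It has a smooth projective model over $E$ on which $\sigma$ acts as a semilinear automorphism preserving the linear equivalence class of a very ample divisor $\cH$. Finitely many invariant ideal sheaves on such a model can be made invertible on a higher model of the same kind.
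\end{lemma}

\begin{proof}
The image of the map defined by $V$ carries a semilinear action preserving $\cO(1)$. Normalize it in $K$, and apply functorial resolution and principalization \cite[Theorems 3.35 and 3.36]{Ko2}. These commute with change of the ground field, so the action lifts to every blow-up and preserves its exceptional divisor. An invariant ample class is therefore available at each step.
\end{proof}

From now on $V\subset K$ is the space of sections of $\cH$, and $r=\dim_EV$. If $\sigma V=cV$, then $\Phi=c^{-1}\sigma$ is a $\sigma$-linear bijection of $V$. Choose a basis $\x=(x_0,\dots,x_{r-1})^{\mathsf T}$ and define $B_n\in\mathrm{GL}_r(E)$ by $\Phi^n\x=B_n\x$ for $n\in\Z$. Then $B_bB_a^{-1}=\sigma^a(B_{b-a})$. Put
\[
\ell(a,b)=[B_bB_a^{-1}]-\tfrac1r[\det B_bB_a^{-1}],\qquad
\zeta_a=[B_a\x]-\tfrac1r[\det B_a].
\]
The $\ell(a,b)$ are effective nef divisors of $E$, and $\zeta_a\sim_\Q\sigma^a[\x]$. Applying $\sigma$ to $\ell(a,b)$ or to $\zeta_a-\zeta_b$ raises both indices by one. Submultiplicativity and Cramer's rule give
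\begin{equation}\label{tri}
\ell(a,b)\le\ell(a,i)+\ell(i,b),\qquad \ell(b,a)\le(r-1)\ell(a,b),\qquad \zeta_b\le\zeta_a+\ell(a,b).
\end{equation}

\subsection{The upper bound}
Fix a tower, put $d_j=\dim X_j$, and let $w=\sum d_j$. Choose a basis $\x^{(j)}$ as above for each $K_j/K_{j+1}$. Any two nef and big divisors are comparable for $\preceq$ up to constants, so we may take
\[
H_j=\sum_{l\ge j}[\x^{(l)}],\qquad H=H_0 .
\]
Define
\[
L_n=\frac1n\sum_{i=0}^{n-1}\sigma^iH_0,\qquad M_n=\sum_{j<s}n^jH_j .
\]
One prime refers to the tower starting at $K_1$, and two primes to the tower starting at $K_2$. Thus $M_n=H_0+nM'_n$ and $M'_n=H_1+nM''_n$, with $M_n=0$ for the empty tower. The symbols $\ell$ and $\zeta$ refer to $K_0/K_1$.

A product $\prod H_j^{a_j}$ with $\sum a_j=d$ vanishes unless $\sum_{l\ge j}a_l\le d_j$ for all $j$. It is positive when all these are equalities. Hence
\begin{equation}\label{volM}
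M_n^d\asymp n^{d_1+\dots+d_{s-1}}=n^{w-d}.
\end{equation}

\begin{lemma}\label{upper}
For $|a|,|b|\le3n$ we have
\[
\ell(a,b)\preceq C|a-b|M'_n,\qquad \sigma^aM_n\preceq CM_n .
\]
Moreover $L_n\preceq CM_n$ and $H_0\preceq L_n+CnM'_n$.
\end{lemma}

\begin{proof}
By induction on $s$ we have $\sigma^iH_1\preceq\sigma^iM'_n\preceq CM'_n$ for $|i|\le3n$. As $\ell(0,\pm1)\preceq CH_1$, the first assertion follows from \eqref{tri}. Since $\sigma^aH_0\sim_\Q\zeta_a+\sigma^aH_1$, the last inequality of \eqref{tri} gives $\pm(\sigma^aH_0-H_0)\preceq CnM'_n$. This implies the other assertions.
\end{proof}

\section{The slope class of a cocycle}\label{sec3}

In this section $K\supset E\supset\kappa$ are three consecutive fields of a tower, and $E^\sigma=\C$. The last condition passes to iterates of $\sigma$, since a periodic function is algebraic over $E^\sigma$. We consider the cocycle of $K/E$, and we restrict all divisors to $E/\kappa$.

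\begin{proposition}\label{slope}
Replace $\sigma$ by a sufficiently divisible iterate. Then there is a model $(F,\cH)$ of $E/\kappa$ as in Lemma~\ref{model} such that the limit
\[
\theta=\lim_{m\to\infty}\tfrac1m\,\ell(0,m)_F\in N^1(F)_{\mathbb R}
\]
exists and is nef and rational. Moreover:
\begin{enumerate}
\item If $\theta$ is big, then for every large $m$ there is a convex combination $N_m$ of the divisors $\ell(a,b)$, $0\le a\le b\le2m$, with $m\cH\preceq CN_m$.
\item If $\theta$ is not big, then there is a $\sigma$-stable field $\kappa\subset E'\subsetneq E$ such that $K/E'$ and $E'/\kappa$ are linear.
\end{enumerate}
\end{proposition}

We call $\theta$ the \emph{slope class}. A change of basis of $V$ alters $\ell(a,b)$ by at most $\sigma^aD+\sigma^bD\preceq C\cH$, for a fixed divisor $D$. So we are free to choose the basis in the proof.

\subsection{Two lemmas}
The first lemma is an application of the $p$-adic method of Skolem, Mahler and Lech.

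\begin{lemma}\label{sml}
Let $U$ be a finite-dimensional $\kappa$-space with a $\sigma$-linear bijection $\Phi$. There is $q\ge1$ with the following property. For every $k$ and every $u\in\Sym^kU$, there is an integer $C$ such that any $C$ terms of the sequence $(\Phi^{qi}u)_{i\in\Z}$ span the same space as the whole sequence.
\end{lemma}

\begin{proof}
We use the following known result \cite{Am,BGT,Po}. Let $h$ be a birational self-map of a variety over a finitely generated field $k_0$ of characteristic zero, and let $Z$ be a smooth dense affine open subset. Then there are an embedding of $k_0$ into a finite extension $\mathbb K$ of some $\Q_p$, an integer $q\ge1$, and a nonempty $p$-adic open set $\mathcal U\subset Z(\mathbb K)$ with the following property. For $z\in\mathcal U$, the points $h^{qi}(z)$, $i\ge0$, are defined and lie in $Z$, and their coordinates are given by power series in $i$ converging on $\Z_p$.

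Let $g$ be the map induced by $\sigma$ on a model $S$ of $\kappa$, and let $A$ be the matrix of $\Phi$. Apply the result to $h(y,T)=(g(y),A(y)T)$ on $S\times\mathrm{GL}_{\dim U}$. After scaling $u$, we may assume that its coordinates are regular on $Z$. They are defined over a finitely generated extension $k_1$ of $k_0$, which we embed into a finite extension $\mathbb K'$ of $\mathbb K$. By Baire's theorem, we can choose $(y,T)\in\mathcal U$ generic over $k_1$. Evaluation at $y$ then preserves ranks, and it turns the coordinates of $\Phi^{qi}u$ into convergent power series in $i$.

The unit sphere in the $\mathbb K'$-span of these series is compact. So Strassman's theorem bounds the number of zeros in $\Z_p$ of a nonzero element of the span, uniformly. This proves the lemma for indices $i\ge0$. Applying powers of $\Phi^q$ gives the general case.
\end{proof}

\begin{lemma}\label{antican}
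For every model $F$ of $E/\kappa$ as in Lemma~\ref{model}, the divisor $-K_F$ is big.
\end{lemma}

\begin{proof}
Embed $F$ in $\PP^N_\kappa$ by $\cH$ and spread it out to $Y\subset S\times\PP^N$. Define $\phi:Y\dashrightarrow\mathrm{Hilb}(\PP^N)\times\PP^N$ by $\phi(y,x)=([F_y],x)$. Let $\Omega$ be the closure of $\mathrm{PGL}_{N+1}\cdot\phi(Y)$. Since $\sigma$ acts linearly on the fibres, an invariant rational function on $\Omega$ pulls back to an element of $E^\sigma=\C$. It is therefore constant. By Rosenlicht's theorem $\Omega$ has an open orbit, and this orbit contains the image of a general point of $Y$.

Thus a general fibre $F_y$ has an open orbit under a linear algebraic group. By a theorem of Fu and Zhang \cite{FZ}, such a projective manifold has big anticanonical divisor. The same then holds for the generic fibre.
\end{proof}

\subsection{Construction of the slope class}
Let $U\subset E$ be a space as in Section~\ref{sec2} for $E/\kappa$. Replace $\sigma$ by an iterate so that Lemma~\ref{sml} holds for $U$ with $q=1$.

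Since $E$ contains a nonperiodic element, $(V,\Phi)$ has a cyclic vector \cite[Appendix B]{HS}. So we may take $B_1$ to be a companion matrix, with ones above the diagonal and last row $(p_0,\dots,p_{r-1})$, where $p_0\ne0$. We omit the indices $j$ with $p_j=0$. Write $p_j=u_j/u_r$, with all $u_j$ in a power $U^k\subset E$. Let $U_j$ be the $\kappa$-span of the $\Phi^iu_j$, $i\in\Z$, where $\Phi$ is the operator induced on $U^k$. Put
\[
\gamma_j=[U_j]-[U_r],\qquad \rho=\max_{j<r}\frac{\gamma_j}{r-j},\qquad \chi=\rho-\frac{\gamma_0}r,\qquad
\Delta_i=\sum_{j\le r}\bigl([U_j]-[\Phi^iu_j]\bigr).
\]
The divisors $\gamma_j,\rho,\chi$ are $\sigma$-invariant, and $\chi\ge0$. The $\Delta_i=\sigma^i\Delta_0$ are effective and linearly equivalent to each other, and $|[\sigma^ip_j]-\gamma_j|\le\Delta_i$. By Lemma~\ref{model}, we choose $F$ so that $\rho$ and the $[U_j]$ are defined on $F$. Let $e=\dim F$.

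Call $i$ a \emph{bad time} for a valuation $v$ if $\Delta_i(v)>0$. The elements of $U_j$ of nonmaximal absolute value at $v$ form a proper subspace. Hence Lemma~\ref{sml} gives the key fact:
\begin{equation}\label{bad}
\text{every valuation of $E/\kappa$ has at most $C$ bad times.}
\end{equation}
In particular, periodic prime divisors have no bad time. Also, there is $q_0$ such that $\Delta_i$ and $\Delta_j$ have no common component when $|i-j|\ge q_0$.

We now use the weighted norm suggested by the Newton polygon. For $T=B_bB_a^{-1}$, put
\[
\lambda(a,b)=\max_{j,l}\bigl([T_{jl}]+(l-j)\rho\bigr)-\tfrac1r[\det T].
\]
These divisors are effective and satisfy the first two inequalities of \eqref{tri}. We have $|\lambda(a,b)-\ell(a,b)|\le r|\rho|$, and
\begin{equation}\label{lam}
\begin{gathered}
\lambda(i,i+1)\le\chi+2\Delta_i,\\
\lambda(a,b)(v)=(b-a)\chi(v)\quad\text{if $a\le b$ and $v$ has no bad time in $[a,b)$.}
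\end{gathered}
\end{equation}
The first line is immediate. For the second, choose $\pi$ in a valued extension with $\log|\pi|=\rho(v)$. Conjugate each $\sigma^iB_1$, $a\le i<b$, by $\mathrm{diag}(\pi^j)$ and divide by $\pi$. This gives integral companion matrices with last rows $(\pi^{j-r}\sigma^ip_j)_j$. The first nonzero entry of the reduced last row has an index $j_0$ independent of $i$. So each reduction acts invertibly on the quotient given by the coordinates $j_0,\dots,r-1$, and the product of the reductions is nonzero. This gives the second line.

Let $D$ be a nonperiodic prime divisor on $F$. Then $\chi(D)=0$. By \eqref{lam}, the number $\lambda(a,b)(D)$ is independent of $a,b$ once $[a,b)$ contains all bad times of $D$. We call it $\tau(D)$; it is a variant of van Hoeij's valuation growth \cite{vH}. The function $\tau$ is constant on $\sigma$-orbits, and it vanishes on the orbits containing no component of $\Delta_0$. Choose one component of $\Delta_0$ in each remaining orbit, and let
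\[
\Xi=\sum\tau(D)\,D
\]
be the sum over these components. Then $0\le\Xi\le C\Delta_0$. Checking each prime divisor, we get for $a\le b$
\begin{equation}\label{trace}
\lambda(a,b)_F=(b-a)\chi+\sum_{a\le i<b}\sigma^i\Xi+R_{a,b}.
\end{equation}
Here $R_{a,b}$ has bounded coefficients, and is supported on the $\Delta_i$ with $i$ within $2q_0$ of $a$ or $b$. So its numerical class is bounded.

By the Hodge index theorem, $\sigma$ has finite order $o$ on $N^1(F)$. Hence the limit in Proposition~\ref{slope} exists, and it is the invariant rational class
\[
\theta=\chi+\frac1o\sum_{i=0}^{o-1}\sigma^i\Xi .
\]

To see that $\theta$ is nef, fix a closed point $z\in F$ and a valuation $v$ centred at $z$. Given $m$, choose an interval $[a,b)$ of length $m$ with no bad time for $v$. By \eqref{lam}, $\lambda(a,b)_F=m\chi$ near $z$, and $\lambda(a,b)(v)=m\chi(v)$. Let $(j,l)$ attain the maximum defining $\lambda(a,b)(v)$. Then
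\[
\lambda(a,b)_F-[T_{jl}]-(l-j)\rho+\tfrac1r[\det T]
\]
is an effective $\Q$-divisor on $F$ that vanishes at $v$, so it avoids $z$. Its class is $m\theta+O(1)$. Letting $m\to\infty$ shows that $\theta$ is nonnegative on every curve through $z$.

\subsection{Proof of Proposition~\ref{slope} (1)}
Fix a small $\epsilon>0$ and let $h=\lfloor\epsilon m\rfloor$. The constants below do not depend on $\epsilon$, and $m$ is large in terms of $\epsilon$.

We first construct a small divisor that absorbs all cancellations. Since $\lambda(-q_0,q_0)_F\ge\Xi$, there is an ideal sheaf $\mathfrak a$, cosupported in codimension at least two, such that $\Xi(v)\le\lambda(-q_0,q_0)(v)+v(\mathfrak a)$ for all $v$. Consider the $O(mh)$ ideal sheaves
\[
\sigma^i\mathfrak a,\qquad \cO(-\Delta_i)+\cO(-\Delta_j)\qquad(h\le i<m+h,\ \ q_0\le|i-j|\le h).
\]
Each imposes at most $Ck^{e-2}$ conditions on sections of $k\cH$, for $k$ larger than a fixed constant. For $\sigma^i\mathfrak a$ this follows from the invariance of $\cH$. For the others it follows from the Koszul resolution, whose terms do not depend on $i,j$. As $h^0(k\cH)\ge k^e/C$, there is an effective divisor $S\sim k\cH$ with $k\le C\sqrt\epsilon\,m$ whose equation lies in all these ideals. If $e=1$, the ideals are trivial and we take $S=0$. For $i,j$ as above, we then have
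\begin{equation}\label{S}
\sigma^i\Xi\le\lambda(i-q_0,i+q_0)+S,\qquad \min(\Delta_i,\Delta_j)\le S .
\end{equation}

Suppose that $[a,a+h)$ contains $[i-q_0,i+q_0)$. By \eqref{S}, \eqref{lam} and the triangle inequality,
\[
\sigma^i\Xi\le S+\lambda(a,a+h)+rh\chi+2r\sum_{q_0\le|j-i|\le h}\Delta_j .
\]
All terms are effective, and the left side is at most $C\Delta_i$. So we may replace each $\Delta_j$ by $C\min(\Delta_i,\Delta_j)$. By \eqref{bad}, at most $C$ of these terms are nonzero at any valuation. Therefore
\begin{equation}\label{one}
\sigma^i\Xi\le\lambda(a,a+h)+rh\chi+CS .
\end{equation}

Put $P=\frac1h\sum_{a=0}^{m+h-1}\lambda(a,a+h)$. For $h\le i<m+h$, inequality \eqref{one} holds for at least $h/2$ values of $a$ in this sum. Thus $\sigma^i\Xi\le2P+rh\chi+CS$. At any valuation, at most $Ch$ of the intervals $[a,a+h)$ contain a bad time, so $P\ge m\chi/2$ if $\epsilon$ is small. Also, at most $C$ of the $\sigma^i\Xi$ are nonzero there. We obtain the pointwise inequality
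\[
m\chi+\sum_{i=h}^{m+h-1}\sigma^i\Xi\le C(P+S).
\]
Hence $m\theta\preceq CP+C(\sqrt\epsilon\,m+1)\cH$. Since $\theta$ is big, we can fix $\epsilon$ so small that $m\cH\preceq CP$ for large $m$. Now let $N_m$ be the average of the $\ell(a,a+h)$, $0\le a<m+h$. Then $P\le\frac{m+h}h(N_m+r|\rho|)$, and (1) follows. \qed

\subsection{Proof of Proposition~\ref{slope} (2)}
By Lemma~\ref{antican}, no class $K_F+k\theta$ with $k>0$ is pseudo-effective. By \cite{BDPP}, $F_{\bar\kappa}$ is covered by curves $\Gamma$ with $(K_F+k\theta)\cdot\Gamma<0$. The Miyaoka--Mori theorem \cite[II.5.8]{Ko1} gives a rational curve $R$ through a general point with
\[
\theta\cdot R\le2e\,\frac{\theta\cdot\Gamma}{-K_F\cdot\Gamma}<\frac{2e}k .
\]
Since $\theta$ is rational, $\theta\cdot R=0$ for $k$ large.

Consider the nef reduction of $\theta$ \cite[Theorem 2.1]{B+}. It is an almost holomorphic fibration, and $\theta$ is numerically trivial on its general fibre. It contracts every $\theta$-trivial curve through a very general point, so its fibres have positive dimension. It is unique up to birational equivalence, so it is preserved by $\mathrm{Gal}(\bar\kappa/\kappa)$ and by $\sigma$. It therefore defines a $\sigma$-stable field $\kappa\subset E'\subsetneq E$, algebraically closed in $E$.

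Let $\Psi$ be the generic fibre, a smooth projective variety over $E'$. Its Chow coordinates for the embedding given by $\cH$ are transformed by $\sigma$ through a matrix over $\kappa$, up to a scalar, and their ratios generate $E'$. So $E'/\kappa$ is linear.

The prime divisors of $\Psi$ form a $\sigma$-stable set of prime divisors of $F$. As $\theta|_\Psi\equiv0$, the effective divisors $\chi$ and $\Xi$ vanish on $\Psi$. Thus $\chi$ and $\tau$ vanish on this set. For a prime divisor $D$ of $\Psi$, give $V$ the norm
\[
\log\Bigl\|\sum a_jx_j\Bigr\|_D=\max_j\bigl([a_j]+j\rho\bigr)(D),
\]
and give $Q=\Sym^rV\otimes(\det V)^{-1}$ the induced norm. If $\lambda(-n,0)(D)=0$, then $\Phi^n$ is a similarity from $(V,\|\cdot\|_D)$ to $(V,\|\cdot\|_{\sigma^nD})$, and so an isometry on $Q$. By \eqref{lam}, the norm
\[
\|u\|'_D=\|\Phi^nu\|_{\sigma^nD}\qquad(u\in Q,\ n\gg0)
\]
is independent of $n$. These norms are $\Phi$-equivariant.

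Only finitely many $D$ have both negative and nonnegative bad times. For every other $D$, the vanishing of $\chi$ and $\tau$ gives $\lambda(-n,0)(D)=0$ for large $n$. So $\|\cdot\|'_D$ is the standard norm for all but finitely many $D$. The unit balls therefore define a $\Phi$-equivariant coherent sheaf $\mathcal Q$ on $\Psi$ with generic fibre $Q$.

Trivialize $\det V$ by the basis $\x$. Multiplication gives an $E$-linear map $Q\to K$, which intertwines $\Phi$ and $\sigma$ up to a factor in $K^*$. Let $V'$ be the image of $H^0(\Psi,\mathcal Q(k\cH))\subset Q$. It is a finite-dimensional $E'$-space with $\sigma V'=c'V'$ for some $c'\in K^*$. For $k$ large its ratios generate $K$. So $K/E'$ is linear. \qed

\section{The lower bound: proof of Theorem~\ref{main}}\label{sec4}

We return to the notation of Section~\ref{sec2}, with divisors over $\C$.

\begin{proposition}\label{lower}
Suppose that $K^\sigma=\C$, and that the slope class of $K_j\supset K_{j+1}\supset K_{j+2}$ is big for every $j\le s-2$. Then $M_n\preceq CL_n$ for all $n\ge1$.
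\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\sum_{i<qn}\sigma^iH=\sum_{i<n}\sigma^{qi}D_q$, the statement is unchanged when $f$ is replaced by an iterate. So we may assume that the given tower is a tower for $f$, and that Proposition~\ref{slope} applies at each step. If some slope class were not big, Proposition~\ref{slope} (2) would let us replace $K_{j+1}$ by a smaller field, or remove it. This would lower the weight. So all slope classes are big. The theorem follows from Proposition~\ref{lower}, Lemma~\ref{upper} and \eqref{volM}.
\end{proof}

\subsection{Recovering the cocycle from two averages}
Let $E=K_1$. Let $\widehat F\subset\mathbb A^r_E$ be the cone over the smooth model of $K/E$ embedded by $\x$.

\begin{lemma}\label{disc}
There are an effective divisor $\partial$ of $E$ and an integer $C$ with the following property. Let $v$ be a real valuation of $E/\C$, let $\Omega$ be a complete valued extension, and let $y_0\in\widehat F(\Omega)$ have norm $1$. Then there is a point $y(z)=\sum_\alpha y_\alpha z^\alpha$ of $\widehat F$ over a ring of formal power series, with constant term $y_0$, such that
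\[
\|y_\alpha\|\le e^{|\alpha|\partial(v)},\qquad
\max_{|\alpha|\le C}|\phi(y_\alpha)|\ge e^{-\partial(v)}\|\phi\|
\]
for all $\alpha$ and all linear forms $\phi$ on $\Omega^r$.
\end{lemma}

\begin{proof}
Choose polynomial vector fields $\eta_j$ on $\mathbb A^r_E$ that are tangent to $\widehat F$ and span its tangent space away from the origin. Let $y(z)=\exp(\sum z_j\eta_j)\,y_0$. Then $y_\alpha$ is a polynomial in $y_0$. Its coefficients are polynomials over $\Q$ of degree $|\alpha|$ in the coefficients of the $\eta_j$. This gives the first bound.

The cone is geometrically integral and lies in no hyperplane. By noetherianity, there is $C$ such that the $y_\alpha$ with $|\alpha|\le C$ have rank $r$ at every point of $\widehat F\smallsetminus\{0\}$. By the Nullstellensatz, a power of each coordinate on $\widehat F$ lies in the ideal generated by their maximal minors. So some minor has absolute value at least $e^{-\partial(v)}$, for a suitable $\partial$. Cramer's rule gives the second bound after enlarging $\partial$.
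\end{proof}

For $m\ge1$ and $a\in\Z$, put $\delta_a=\sigma^a\partial+\sum_{i=a}^{a+m-1}\ell(i,i+1)$.

\begin{lemma}\label{windows}
Let $A\ge2$ be an integer such that $A\sigma^bL_m-\sigma^aL_m$ and $A\sigma^aL_m-\sigma^bL_m$ are big. Then
\[
\ell(a,b)\preceq A(\sigma^aL_m+\sigma^bL_m)+C(\delta_a+\delta_b),
\]
where $C$ is independent of $A$, $a$, $b$ and $m$.
\end{lemma}

\begin{proof}
We claim that there is $G\sim_\Q A\sigma^bL_m-\sigma^aL_m$ with
\begin{equation}\label{G}
G\ge\ell(b,a)+\zeta_b-\zeta_a-C(\delta_a+\delta_b).
\end{equation}
The lemma follows by adding \eqref{G} to the inequality with $a$ and $b$ exchanged.

By applying $\sigma^{-b}$, we may assume that $b=0$. Put $\psi_a=\frac1m\sum_{i=a}^{a+m-1}\zeta_i$. By \eqref{tri}, $|\psi_a-\zeta_a|\le r\delta_a$. Let $\Lambda=AL'_m-\sigma^aL'_m$, a divisor of $E$. By bigness, there are $k\ge1$ and $u\in K^*$ with
\[
G:=A\psi_0-\psi_a+\Lambda-\tfrac1k[u]\ge0 .
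\]
On valuations trivial on $E$, this says that $[u]\le k(A-1)[\x]$. After replacing $u$ by a power, we may therefore assume that $u=P(\x)$ for a form $P$ over $E$ of degree $k(A-1)$.

Fix a valuation of $K$. It gives a point $y_0\in\widehat F(\Omega)$ of norm $1$, proportional to $\x$. Below, divisors of $E$ are evaluated at the induced valuation. For any point $y$ of $\widehat F$ over a valued extension, put
\[
\zeta_i(y)=\log\|B_iy\|-\tfrac1r\log|\det B_i| ,
\]
and define $\psi_a(y)$ accordingly. Then
\[
G(y)=A\psi_0(y)-\psi_a(y)+\Lambda-\tfrac1k\log|P(y)|
\]
is unchanged by scaling $y$.

Take for $y$ the series of Lemma~\ref{disc}, with the Gauss norm of radius $\epsilon<e^{-r\delta_0}$. Since $y_0$ is a generic point of the projective model, so is $y$. Hence $y$ defines another valuation of $K$ with the same restriction to $E$, and $G(y)\ge0$. For $0\le i<m$ we have
\[
\|y-y_0\|\le\epsilon e^{\partial}<e^{-r\ell(0,i)}\le\bigl(\|B_i\|\,\|B_i^{-1}\|\bigr)^{-1}.
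\]
Thus $\|B_iy\|=\|B_iy_0\|$, and $\psi_0(y)=\psi_0(y_0)$. Also $|P(y)|\ge|P(y_0)|$, because $P(y_0)$ is the constant term of $P(y)$. It follows that
\[
G(y_0)\ge\psi_a(y)-\psi_a(y_0)\ge\zeta_a(y)-\zeta_a(y_0)-2r\delta_a .
\]
Lemma~\ref{disc}, applied to the rows of $B_a$, gives $\zeta_a(y)\ge\ell(0,a)+C\log\epsilon-\partial$. Let $\epsilon\to e^{-r\delta_0}$. Since $\zeta_0(y_0)=0$, we obtain \eqref{G}.
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}
If $s=1$, then $L_n\sim_\Q H_0=M_n$. Let $s\ge2$, and assume by induction that $M'_n\preceq CL'_n$.

\smallskip\noindent\emph{Step 1. For large $n$, there is a convex combination $\bar N$ of the $\ell(a,b)$, $0\le a\le b\le2n$, with}
\begin{equation}\label{step1}
nM'_n\preceq C\bar N .
\end{equation}
Take $N_m$ from Proposition~\ref{slope} (1), now viewed as a divisor of $K_1/\C$, and let $P=N_m/m+mM''_m$. By Lemma~\ref{upper}, $P\preceq CM'_m$. The volume of $N_m/m$ on the generic fibre of $X_1\dashrightarrow X_2$ is bounded below. So \eqref{volM} gives
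\[
P^{d_1}\ge(N_m/m)^{d_1-d_2}\cdot(mM''_m)^{d_2}\ge C^{-1}(M'_m)^{d_1}.
\]
By \eqref{siu}, $H_1\preceq M'_m\preceq CP$. Suppose that $2m\le n$. Apply $\sigma^i$, average over $0\le i<n$, and let $\bar N=\frac1n\sum_{i<n}\sigma^iN_m$. Using Lemma~\ref{upper}, we get
\[
M'_n\preceq CL'_n\preceq\frac Cm\bar N+CmM''_n\preceq\frac Cm\bar N+C\,\frac mn\,M'_n .
\]
Take $m=\lfloor\epsilon n\rfloor$ with $\epsilon$ small and fixed. The last term is then absorbed, and \eqref{step1} follows.

\smallskip\noindent\emph{Step 2. Comparison of two scales.}
Let $0<\eta<1$, and now put $m=\lfloor\eta n\rfloor$ and $R=L_{3n}^d/L_m^d$. For $0\le a\le2n$ we have $\sigma^aL_m\preceq\frac{3n}mL_{3n}$. Hence $(3n/m)^dR\ge1$, and \eqref{siu} gives
\[
\sigma^aL_m\preceq\frac{3n}mL_{3n}\preceq d\Bigl(\frac{3n}m\Bigr)^dR\,\sigma^bL_m\qquad(0\le a,b\le2n).
\]
So Lemma~\ref{windows} applies with an integer $A\le C_\eta R$, where $C_\eta$ may depend on $\eta$. By Lemma~\ref{upper}, $\delta_a\preceq CmM'_n$ with $C$ independent of $\eta$. Together with \eqref{step1}, this yields
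\[
nM'_n\preceq C_\eta R\,L_{3n}+C\eta\,nM'_n .
\]
Fix $\eta$ with $C\eta\le1/2$. Since $H_0\preceq3L_{3n}+CnM'_n$ by Lemma~\ref{upper}, we obtain
\begin{equation}\label{step2}
M_n\preceq CR\,L_{3n}.
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.}
Put $\beta(n)=L_n^d/M_n^d>0$. By \eqref{volM}, $R\le C\beta(3n)/\beta(m)$. Taking volumes in \eqref{step2} gives
\[
\beta(3n)^{d+1}\ge C^{-1}\beta(m)^d .
\]
Also $\beta(3n+1)$ and $\beta(3n+2)$ are at least $\beta(3n)/C$. So there is $c_0>0$ such that every large $N$ admits some $m<N$ with $\beta(N)^{d+1}\ge c_0\beta(m)^d$.

Choose $0<\beta_0\le c_0$ below the values of $\beta$ at the finitely many remaining integers. By induction, $\beta(N)\ge\beta_0$ for all $N$. Since $L_n\preceq CM_n$, inequality \eqref{siu} gives $M_n\preceq CL_n$. \qed

\section{Examples realizing all values}\label{sec5}

\begin{proposition}\label{examples}
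For every sequence $d=d_0>d_1>\dots>d_s=0$, there is a Jonqui\`eres transformation $f$ of $\PP^d$ with no nonconstant invariant rational function and with $w(f)=\sum d_j$.
\end{proposition}

\begin{proof}
Take variables $x_{j,a}$ with $0\le j<s$ and $1\le a\le d_j-d_{j+1}$. Let $K_j$ be generated by the $x_{l,a}$ with $l\ge j$. Choose pairwise distinct primes $\mu_a,\alpha_a$, and set
\[
\sigma x_{s-1,a}=\mu_ax_{s-1,a},\qquad
\sigma x_{j,a}=p_{j,a}x_{j,a},\quad p_{j,a}=\prod_b(x_{j+1,b}-\alpha_a)\qquad(j\le s-2).
\]
The $K_j$ form a tower. On the generic fibre of $K_{j+1}/K_{j+2}$, the hyperplanes $\{x_{j+1,b}=\alpha_a\}$ have infinite and pairwise disjoint orbits.

We show by descending induction that $K_j^\sigma=\C$. Write an invariant function as a quotient of coprime polynomials in the $x_{j,a}$ over $K_{j+1}$. Both are multiplied by the same scalar under $\sigma$, so the ratio of any two of their terms is invariant. It has the form $g\prod_ax_{j,a}^{k_a}$ with $g\in K_{j+1}^*$. For $j=s-1$, invariance forces all $k_a=0$. For $j\le s-2$, it gives $\prod_ap_{j,a}^{k_a}=g/\sigma g$. Summing orders along the orbit of $\{x_{j+1,1}=\alpha_a\}$ again gives $k_a=0$. So the function lies in $K_{j+1}^\sigma=\C$.

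The cocycle of $K_j/K_{j+1}$ is $\mathrm{diag}(1,p_{j,1},p_{j,2},\dots)$. Thus $\ell(0,m)$ contains each hyperplane $\{\sigma^ix_{j+1,b}=\alpha_1\}$, $0\le i<m$, with coefficient $1/r$. On any fixed model $F$, all but finitely many of these prime divisors have class $[1,x_{j+1,b}]_F$. Hence the slope class dominates a positive multiple of the big class $\sum_b[1,x_{j+1,b}]_F$. Proposition~\ref{lower}, Lemma~\ref{upper} and \eqref{volM} give $\Plov(f)=\sum d_j$. By Theorem~\ref{main}, this equals $w(f)$.
\end{proof}

\section{GK-dimensions: proofs of Theorem~\ref{GK} and Corollary~\ref{centre}}\label{sec6}

Let $W\ni1$ be a finite-dimensional space generating $K$. Put $H=[W]$ and
\[
U_n=W\cdot\sigma W\cdots\sigma^{n-1}W .
\]
The algebra generated by $Wt$ is $\bigoplus_nU_nt^n$. The linear systems $U_n$ need not be complete, so their dimensions do not follow from Riemann--Roch. The next lemma holds for every birational map. Its proof uses the classical relation between Jacobians and conductors; compare \cite{LS}.

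\begin{lemma}\label{cond}
There is an integer $k$ such that for all $n\ge1$,
\[
\dim U_n-d\le D_n^d\le\dim U_n^{\,k}.
\]
\end{lemma}

\begin{proof}
The first inequality is the lower bound for the degree of a nondegenerate projective variety.

For the second, let $w_0=1,w_1,\dots,w_N$ be a basis of $W$. Let $R\subset K[t_0,\dots,t_{n-1}]$ be the $\Z^n$-graded algebra generated by the $z_{i,a}=t_i\sigma^i(w_a)$. It has dimension $d+n$. Write $\sigma w_a=P_a(w)/P_0(w)$ with forms $P_a$ of equal degree. Choose $N-d$ homogeneous equations in the $z_{0,a}$ that cut out the cone over the image of $X$ transversally at its generic point. Add the equations
\[
z_{i+1,a}P_0(z_i)-z_{i+1,0}P_a(z_i)=0\qquad(0\le i\le n-2,\ 1\le a\le N).
\]
Together they cut out $\Spec R$ transversally at its generic point. The sum of their degrees in any one group of variables is bounded independently of $n$. So their Poincar\'e residue $\omega_0$ is a nonzero homogeneous rational top form on $\Spec R$, and each entry of its multidegree is bounded.

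We claim that $\omega/\omega_0\in R$ for every top form $\omega$ that is regular on a resolution of $\Spec R$. Choose linear coordinates $(y,y')$ such that $R$ is finite over the polynomial ring $\C[y]$. Write $\omega=g\,dy$ and $\omega_0=dy/J$. Up to a constant, $J$ is the Jacobian of the equations with respect to $y'$. Traces of regular forms are regular, so $\Tr(gR)\subset\C[y]$. The determinant of divided differences of the equations is an element $\sum a_l\otimes b_l$ of $R\otimes_{\C[y]}R$. It is killed by the ideal of the diagonal and restricts to $J$ on the diagonal. Over the fraction fields it is therefore $J$ times the diagonal idempotent. Hence $Jg=\sum a_l\Tr(b_lg)\in R$, proving the claim.

Let $Y$ be a smooth model of $K$ on which the $\sigma^iH$, $0\le i<n$, are defined. The total space of $\bigoplus_i\cO_Y(-\sigma^iH)$ is a resolution of $\Spec R$. Its regular top forms of multidegree $(d+1,\dots,d+1)$ are the sections of $K_Y+(d+1)D_n$. By the claim, they embed in a graded piece of $R$ with all degrees at most a constant $k$. Since $1\in W$,
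\[
h^0\bigl(Y,K_Y+(d+1)D_n\bigr)\le\dim U_n^{\,k}.
\]
Finally, restrict successively to $d$ general members of $|D_n|$. By Kawamata--Viehweg vanishing, each restriction map on sections is surjective. The final intersection consists of $D_n^d$ points, so the left side is at least $D_n^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GK}]
Put $w=w(f)$ and $\beta(n)=n^{-w}\dim U_n$. By Theorem~\ref{main} and Lemma~\ref{cond}, $\beta$ is bounded above.

We use Lecouvey's linear Pl\"unnecke inequality \cite{Le}: if $A,B$ are nonzero finite-dimensional subspaces of a field with $\dim AB\le\alpha\dim A$, then $\dim B^k\le\alpha^k\dim A$. For $A=\sigma^nU_n$ and $B=U_n$ we have $AB=U_{2n}$. So
\[
C^{-1}n^w\le\dim U_n^{\,k}\le\Bigl(\frac{\dim U_{2n}}{\dim U_n}\Bigr)^k\dim U_n ,
\]
that is, $\beta(2n)^k\ge C^{-1}\beta(n)^{k-1}$. By induction, $\beta$ is bounded below on the powers of $2$. As $\dim U_n$ is nondecreasing, $\dim U_n\asymp n^w$. The algebra generated by $Wt$ therefore has GK-dimension $w+1$.

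Let $\mathcal A$ be a big subalgebra. Its degree zero part is $\C$, so each finitely generated subalgebra lies in the algebra generated by $Wt$ for some $W$. Thus $\GK\mathcal A\le w+1$. Conversely, $\mathcal A$ contains an algebra generated by some $uWt^m$, whose graded pieces have the same dimensions as for $Wt^m$. Since $w(f^m)=w(f)$, we get $\GK\mathcal A=w+1$.

The weight of a tower is $d$ plus the sum of a subset of $\{1,\dots,d-1\}$. These subset sums are exactly $0,1,\dots,d(d-1)/2$. Proposition~\ref{examples} realizes all of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{centre}]
The algebraic closure $\kappa$ of $K^\sigma$ in $K$ is finite over $K^\sigma$. Replacing $K^\sigma$ by $\kappa$ and $(\sigma,W)$ by $(\sigma^q,U_q)$ does not change the growth exponent of the spaces $U_n$. So we may assume that $K^\sigma=\kappa$. If $K=\kappa$, the GK-dimension is $1$.

Otherwise, $K\otimes_\kappa\bar\kappa$ is a field whose invariants are $\bar\kappa$. The algebraic closures in it of the fields $K_j\bar\kappa$ form a tower over $\bar\kappa$, once repetitions are removed. As $\bar\kappa$ is abstractly isomorphic to $\C$, Theorem~\ref{GK} applies.
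\end{proof}

\end{document}
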